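\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\uo}{\underline{\omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The hypersymplectic flow of pinched triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fine and Yao proved that the hypersymplectic flow on a compact 4-manifold exists for all time if the initial Gram matrix satisfies $\tr Q<3+\epsilon_0$, for a very small unspecified $\epsilon_0$. We show that it suffices for the largest eigenvalue of $Q$ to be less than $5^{2/3}$. In particular one can take $\epsilon_0=1$. Under this hypothesis the flow also converges exponentially to a hyperk\"ahler triple. For arbitrary initial data, we show that a finite time singularity forces $Q$ to jump by a factor approaching at least $5^{2/3}$ between points whose distance tends to zero. The main tool is a weighted gradient estimate for the linear heat equation along the flow.
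\end{abstract}

\section{Summary of contents}

This article improves the long-time existence theorem of Fine and Yao \cite[Theorem 4.10]{FY2}. In \S\ref{motivation} we describe the problem and the earlier work. In \S\ref{flow} we collect the evolution equations and the results we quote. The new results are proved in \S\ref{new}. Here $Q$ is the Gram matrix of the triple, normalised to have determinant one.
\begin{itemize}
\item Theorem~\ref{global}: if the largest eigenvalue of $Q$ is initially less than $5^{2/3}\approx2.92$, then the flow exists for all time and $|dQ|^2\leqslant C/t$. This covers every triple with $\tr Q\leqslant4$, and every triple for which the ratio of the extreme eigenvalues of $Q$ is less than $5$ at each point.
\item Theorem~\ref{convergence}: these flows converge smoothly and exponentially to hyperk\"ahler triples, with no need to apply diffeomorphisms.
\item Theorem~\ref{lifespan} and Corollary~\ref{jump}: for arbitrary initial data, the existence time is bounded below in terms of $\sup Q$ and the scale on which $Q$ varies by a fixed factor less than $5^{2/3}$. No bound on curvature, injectivity radius or derivatives of $Q$ is involved.
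\end{itemize}
One would like long-time existence with no hypothesis on $Q$. We do not prove this, and we do not claim that $5^{2/3}$ is optimal.

\section{Motivation}\label{motivation}

\subsection{Hypersymplectic structures}

Throughout, $M$ is a compact connected 4-manifold. A triple $\uo=(\omega_1,\omega_2,\omega_3)$ of closed 2-forms is \emph{hypersymplectic} if all its non-trivial constant linear combinations are symplectic. There is then a unique metric $g$, with volume form $\mu$, for which the $\omega_i$ are self-dual and
\[
\omega_i\wedge\omega_j=2Q_{ij}\,\mu,\qquad \det Q=1 .
\]
So $Q$ takes values in the symmetric space $\cP$ of positive definite matrices of determinant one. We call $\uo$ \emph{hyperk\"ahler} when $Q$ is constant.

Donaldson \cite{Don} conjectured that $\uo$ can always be deformed, in its cohomology class, to a hyperk\"ahler triple. A proof has recently been announced in \cite{OAI}, which we do not use. The \emph{hypersymplectic flow}
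\[
\partial_t\omega_i=d\tau_i,\qquad \tau_i=Q_{ik}\,d^*(Q^{kl}\omega_l),
\]
introduced in \cite{FY1}, is a candidate for a canonical deformation. It is the $G_2$-Laplacian flow on $M\times\mathbb T^3$, written in four-dimensional terms.

\subsection{Earlier work}

The flow extends for as long as its torsion is bounded \cite{FY1}, and a bound which is integrable in time is enough \cite[Theorem 4.7]{FY2}. Long-time existence and convergence are known near a hyperk\"ahler triple in a strong norm \cite{LW2}, for classes of $\mathbb T^3$-invariant triples on $\mathbb T^4$ \cite{HWY,FHY1}, and for triples built from a K\"ahler form and a holomorphic symplectic form \cite{PS}.

The result closest to ours is \cite[Theorem 4.10]{FY2}, which gives long-time existence when $\tr Q<3+\epsilon_0$. Its proof requires $\epsilon_0$ to be at most a constant multiple of $4^{-19}$. Convergence is obtained in \cite[Theorems 4.15 and 4.16]{FY2} along subsequences and under further assumptions on curvature, topology or diameter.

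\subsection{The method}

The proof in \cite{FY2} applies the maximum principle to $|dQ|^2$, whose evolution has large error terms. We apply it instead to the gradient of an arbitrary solution of the \emph{linear} heat equation. The only error term is then $\partial_tg+2\Ric$. Estimates of this kind are standard when this tensor is non-negative \cite{MT}. Here it has negative directions, and we compensate with a weight depending on the largest eigenvalue of $Q$. A pigeonhole argument over scales, in the spirit of Caffarelli's regularity proof for harmonic-map type systems \cite{Caf}, turns the linear estimate into a bound on $dQ$.

For convergence we must exclude collapse at infinite time. We use a canonical neighbourhood argument patterned on Perelman's \cite{Per}. The use of periods to exclude bubbles comes from \cite{FY1}; see also \cite{Liu}. The collapsed regions resemble those of \cite{Fos}. We describe them by Donaldson's ansatz for circle-invariant triples (see \cite[\S4.1]{FY2} and \cite{FHY2}) and estimate them with barriers of the kind used for adjoint solutions in \cite{Bau,FS}.

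\section{The hypersymplectic flow}\label{flow}

\subsection{Evolution equations}

Write $\Box=\partial_t-\Delta$, where $\Delta=\tr\nabla^2$, and put $\cT=Q^{ij}\langle\tau_i,\tau_j\rangle$. The norm $|dQ|$ is taken using the metric $\tr(Q^{-1}dQ)^2$ on $\cP$. Inequalities between matrices are inequalities of quadratic forms. Along the flow \cite{FY1,FY2},
\begin{align}
\Box Q_{ij}&=-Q^{kl}\langle dQ_{ik},dQ_{lj}\rangle+\langle\tau_i,\tau_j\rangle-\tfrac13\cT Q_{ij},\label{Qeq}\\
E:=\partial_tg+2\Ric&=\tfrac12\langle dQ\otimes dQ\rangle_Q+Q^{ij}\tau_i\otimes\tau_j-\tfrac13\cT g,\label{geq}
\end{align}
and $\partial_t\mu=\frac13\cT\mu$.

The coefficients matter for us, so we explain the normalisation. The seven-dimensional torsion is $\mathbf T=-\frac12dt^i\wedge\tau_i$, and $|\mathbf T|^2=\frac12\cT$, as in \cite{FHY1}. The horizontal part of the seven-dimensional Ricci tensor is $\Ric-\frac14\langle dQ\otimes dQ\rangle_Q$. Thus \eqref{geq} is the horizontal part of the equation $\partial_t\mathbf g=-2\mathbf{Ric}-\frac23|\mathbf T|^2\mathbf g-4\mathbf T^2$ of \cite{LW1}. The last term of the metric equation in \cite{FY2} should accordingly be read as $-\frac23|\mathbf T|^2g$.

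The flow is invariant under parabolic rescaling. It also commutes with the action of constant matrices in $\mathrm{SL}(3,\R)$ on the triple, which leaves $g$ unchanged.

At a given point we may therefore assume $Q=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. Put
\[
a_{ij}=\frac{dQ_{ij}}{\sqrt{\lambda_i\lambda_j}},\qquad
\sigma_i=\frac{\tau_i}{\sqrt{\lambda_i}},\qquad
J_i\alpha=\frac{*(\alpha\wedge\omega_i)}{\sqrt{\lambda_i}} .
\]
The $J_i$ are anticommuting orthogonal complex structures on 1-forms. We have $\sum a_{ii}=0$, $|dQ|^2=\sum|a_{ij}|^2$ and $\cT=\sum|\sigma_i|^2$. Since the $\omega_l$ are closed and self-dual, $\tau_i=Q^{kl}*(dQ_{ik}\wedge\omega_l)$, that is,
\[
\sigma_i=\sum_jJ_ja_{ij}.
\]
In particular $\cT\leqslant3|dQ|^2$. Moreover $\sum J_i\sigma_i=-\sum a_{ii}=0$, so each $|\sigma_i|$ is at most the sum of the other two. Hence
\begin{equation}\label{triangle}
\cT\geqslant\tfrac32|\sigma_i|^2 .
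\end{equation}
In this notation \eqref{Qeq} gives
\begin{equation}\label{Qii}
\lambda_i^{-1}\Box Q_{ii}=|\sigma_i|^2-\tfrac13\cT-\sum_j|a_{ij}|^2 .
\end{equation}

\subsection{Known estimates}\label{known}

We use the following facts.
\begin{enumerate}
\item If $\cT$ is bounded on a finite time interval, then the flow extends beyond it \cite[Theorem 1.3]{FY1}.
\item $\Box|dQ|^2\leqslant C(\tr Q)^{19}\,\cT\,|dQ|^2$ \cite[Proposition 3.2]{FY2}.
\item If the flow exists for all time with $\tr Q$ and $\cT$ bounded, then $\int_M|\Rm|^2\mu$ is bounded uniformly in time \cite[Lemma 4.18]{FY2}.
\item The volume is at most $\frac16\sum\int\omega_i^2$, and $b_+(M)=3$ \cite[\S2]{FY2}. The second fact rests on a theorem of Bauer.
\item Suppose that $Q$ is bounded and that $|\Rm|+|\hat\nabla dQ|+|dQ|^2\leqslant Cr^{-2}$ on a parabolic ball of radius $r$, where $\hat\nabla dQ$ is the Hessian of $Q\colon M\to\cP$. Then all derivatives of $\Rm$ and $dQ$ obey scale-invariant bounds on smaller parabolic balls. These are the local estimates of \cite[Theorem 4.4]{LW1}, transferred to $M$ as in \cite{FY1}.
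\end{enumerate}

\section{New results}\label{new}

\subsection{Long-time existence from a pointwise bound}

The goal of \S\S4.1--4.3 is to prove the next two theorems.

\begin{theorem}\label{global}
Let $\Lambda<5^{2/3}$ and suppose that $Q\leqslant\Lambda I$ at $t=0$. Then the hypersymplectic flow exists for all time, and
\[
Q\leqslant\Lambda I,\qquad |dQ|^2\leqslant C/t,
\]
where $C$ depends only on $\Lambda$.
\end{theorem}

If $\lambda_1\geqslant\lambda_2\geqslant\lambda_3$ are the eigenvalues of $Q$, the hypothesis says that $\lambda_1<5\sqrt{\lambda_2\lambda_3}$ everywhere. It holds if $\lambda_1<5\lambda_3$, and it allows values of $\lambda_1/\lambda_3$ arbitrarily close to $25$. Since $\tr Q\geqslant\lambda_1+2\lambda_1^{-1/2}$, it also holds if $\tr Q<7\cdot5^{-1/3}\approx4.09$.

\begin{theorem}\label{lifespan}
Given $K$ and $\Lambda<5^{2/3}$, there are $c,C>0$ with the following property. Suppose that at $t=0$ we have $Q\leqslant KI$, and $Q(y)\leqslant\Lambda Q(x)$ whenever $d(x,y)\leqslant r$. Then the flow exists on $[0,cr^2]$ and satisfies $|dQ|^2\leqslant C/t$ there.
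\end{theorem}

\begin{corollary}\label{jump}
Suppose that a hypersymplectic flow has finite maximal time $T$, and let $\Lambda<5^{2/3}$. There is a constant $C$ such that at every time $t<T$ there are points $x,y$ with $d_{g(t)}(x,y)\leqslant C\sqrt{T-t}$ for which $Q(x)^{-1}Q(y)$ has an eigenvalue greater than $\Lambda$.
\end{corollary}

We begin with a supply of subsolutions. They replace the function $\tr Q$ used in \cite[Lemma 4.11]{FY2}.

\begin{lemma}\label{sub}
Given a compact set in $\cP$, for every sufficiently large integer $n$ there is $c>0$ such that
\[
\Box\tr\big((P^{-1}Q)^n\big)\leqslant-c\,|dQ|^2
\]
whenever $Q$ and the constant matrix $P$ lie in this set. Consequently the maximum over $M$ of the largest eigenvalue of $Q$ is non-increasing along every flow.
\end{lemma}

\begin{proof}
We may assume that $P=I$ and that $Q$ is diagonal at the point, with all ratios $\lambda_j/\lambda_i$ at least $\kappa>0$. Put $b_{ij}=\sum_{m=0}^{n-1}(\lambda_j/\lambda_i)^m$. The chain rule, \eqref{Qii} and \eqref{triangle} give
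\[
\frac1n\Box\tr Q^n
=\sum_i\lambda_i^n\Big(|\sigma_i|^2-\tfrac13\cT-\sum_jb_{ij}|a_{ij}|^2\Big)
\leqslant\sum_i\lambda_i^n\Big(\tfrac12|\sigma_i|^2-\sum_jb_{ij}|a_{ij}|^2\Big).
\]
By Cauchy--Schwarz, $|\sigma_i|^2\leqslant(\sum_jb_{ij}^{-1})\sum_jb_{ij}|a_{ij}|^2$. Also $\sum_jb_{ij}^{-1}\leqslant\frac1n+\frac2{1+\kappa}$, which is less than $2$ for large $n$. This proves the inequality.

Suppose that $Q\leqslant KI$ at some time. For as long as $Q\leqslant4KI$ afterwards, the maximum principle gives $\tr Q^n\leqslant3K^n$ for all large $n$. Letting $n\to\infty$ gives $Q\leqslant KI$, so this bound persists.
\end{proof}

\subsection{A gradient estimate for the heat equation}

The constant $5^{2/3}$ comes from an ordinary differential equation. For $z\geqslant1$ and $4s>z-1$, define
\[
f(z,s)=\Big(s^2-\frac38\Big)_++\frac s2+\frac14+\frac{(s+\frac12)^2(z-1)}{4s-z+1}.
\]

\begin{lemma}\label{ode}
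Put $z=e^{3u/2}$. The solution of $ds/du=f(z,s)$ with $s(0)=\frac12$ exists for $1\leqslant z<5$, and it satisfies $s\geqslant\frac12$ and $4s>z-1$.
\end{lemma}

\begin{proof}
The solution is increasing. It cannot reach the curve $4s=z-1$, because $f\to+\infty$ there. It therefore suffices to find a supersolution on $1\leqslant z<5$ which starts at $\frac12$. We take the continuous function
\[
s=\frac{z+2}{2(4-z)}\quad(1\leqslant z\leqslant2),\qquad
s=\frac{4z+1}{3(5-z)}\quad(2\leqslant z<5).
\]

On the first interval $\frac12\leqslant s\leqslant1$, and
\[
\frac{ds}{du}=2s^2+\frac s2-\frac14,\qquad
\frac{z-1}{4s-z+1}=\frac{6s-3}{8s^2-2s+3}.
\]
According as $s^2\leqslant\frac38$ or $s^2\geqslant\frac38$, the difference $ds/du-f$ equals
\[
\frac{(4s^2-1)(16s^2-10s+3)}{4(8s^2-2s+3)}
\qquad\text{or}\qquad
\frac{(8s^2-4s-\frac32)^2+2s+\frac34}{8(8s^2-2s+3)} .
\]
Both are non-negative.

On the second interval $s\geqslant1$, and
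\[
\frac{ds}{du}=\frac{(15s-1)(3s+4)}{42},\qquad
\frac{z-1}{4s-z+1}=\frac{12s-5}{12s^2+4s+5}.
\]
Hence
\[
\frac{ds}{du}-f=\frac{(12s^2-10s-25)^2+20s^2+576s-390}{168\,(12s^2+4s+5)}>0.\qedhere
\]
\end{proof}

For the rest of this subsection fix $K$ and $\Lambda'<5^{2/3}$. We consider a flow on $[0,t_1]$ and a smooth map $P\colon M\times[0,t_1]\to\cP$ such that
\begin{equation}\label{reference}
Q\leqslant KI,\qquad Q\leqslant\Lambda'P,\qquad |dP|^2+|\Box P|\leqslant D^2 .
\end{equation}
The first two conditions confine $P$ to a compact set. Constants depend only on $K$ and $\Lambda'$.

\begin{lemma}\label{weight}
There are $\epsilon>0$ and a continuous function $\Phi$ on $M\times[0,t_1]$, with $|\Phi|\leqslant C$, having the following property. At each point, $\Phi$ is touched from below by a locally defined $C^2$ function $\tilde\Phi$ such that, at that point and for every unit vector $\xi$,
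\begin{equation}\label{weightineq}
\Box\tilde\Phi+(1+\epsilon)\,d\tilde\Phi(\xi)^2-\tfrac12E(\xi,\xi)\leqslant CD^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{ode} and continuous dependence, there is $\delta>0$ such that
\[
s'=f(e^{3u/2},s)+2\delta,\qquad s(0)=\tfrac12,
\]
has a solution on a neighbourhood of $[0,\log\Lambda']$. Let $\phi$ be a primitive of $s$. Let $\lambda\in[1,\Lambda']$ be the largest eigenvalue of $P^{-1}Q$, and let $F=\tr((P^{-1}Q)^n)$ be as in Lemma~\ref{sub}. We take
\[
\Phi=\phi(\log\lambda)+\epsilon F .
\]
At the given point we may assume that $P=I$ and that $Q$ is diagonal, with $\lambda_1=\lambda$. Suppose for the moment that $P$ is constant.

\emph{A lower barrier for $\lambda$.} For $j=2,3$ put $x_j=(1-\delta')\lambda_j/\lambda_1$, where $\delta'>0$ is small and fixed. Choose functions $\theta_j$, independent of time, which vanish at the point and satisfy $d\theta_j=dQ_{1j}/(\lambda_1(1-x_j))$ there. Put
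\[
v=(1,\theta_2,\theta_3),\qquad \tilde\lambda=\frac{Q(v,v)}{P(v,v)} .
\]
Then $\tilde\lambda$ touches $\lambda$ from below. At the point, $d\log\tilde\lambda=a_{11}=:p$ and
\[
\Box\tilde\lambda
=\Box Q_{11}-\sum_{j=2,3}\Big(4\langle d\theta_j,dQ_{1j}\rangle-2(\lambda_1-\lambda_j)|d\theta_j|^2\Big)
\leqslant\Box Q_{11}-\lambda_1\sum_{j=2,3}\frac{2x_j}{1-x_j}|a_{1j}|^2 .
\]
By \eqref{Qii},
\[
\Box\log\tilde\lambda\leqslant|\sigma_1|^2-\tfrac13\cT-\sum_{j=2,3}\frac{1+x_j}{1-x_j}|a_{1j}|^2 .
\]

Write $\sigma_1=J_1(p+q)$, so that $|q|\leqslant|a_{12}|+|a_{13}|$. Put $\hat z=(x_2x_3)^{-1/2}=\lambda^{3/2}/(1-\delta')$. Since $(1+x_2)(1+x_3)\geqslant(1+\hat z^{-1})^2$,
\[
\sum_{j=2,3}\frac{1-x_j}{1+x_j}=\frac{2(1-x_2x_3)}{(1+x_2)(1+x_3)}\leqslant\frac{2(\hat z-1)}{\hat z+1}.
\]
Cauchy--Schwarz now gives
\begin{equation}\label{loglambda}
\Box\log\tilde\lambda\leqslant|p+q|^2-\tfrac13\cT-\Big(\frac12+\frac1{\hat z-1}\Big)|q|^2 .
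\end{equation}

\emph{The main inequality.} The matrix $(a_{ij}(\xi))$ is trace-free, so its squared norm is at least $\frac32p(\xi)^2$. Hence \eqref{geq} gives
\[
-\tfrac12E(\xi,\xi)\leqslant\tfrac16\cT-\tfrac38p(\xi)^2 .
\]
Put $\tilde\phi=\phi(\log\tilde\lambda)$. Then $d\tilde\phi=sp$ and $\Box\tilde\phi=s\,\Box\log\tilde\lambda-s'|p|^2$. The total coefficient of $\cT$ in $\Box\tilde\phi-\frac12E(\xi,\xi)$, as estimated above, is $\frac16-\frac s3\leqslant0$. We can therefore use $\cT\geqslant\frac32|p+q|^2$ to get
\begin{multline*}
\Box\tilde\phi+d\tilde\phi(\xi)^2-\tfrac12E(\xi,\xi)\\
\leqslant\Big(\frac s2+\frac14\Big)|p+q|^2-s\Big(\frac12+\frac1{\hat z-1}\Big)|q|^2+\Big(\big(s^2-\tfrac38\big)_+-s'\Big)|p|^2 .
\end{multline*}
For small $\delta'$ the coefficient of $|q|^2$, namely $\frac14-\frac s{\hat z-1}$, is negative. Maximising over $q$ bounds the right-hand side by $(f(\hat z,s)-s')|p|^2$. This is at most $-\delta|p|^2$ if $\delta'$ is small enough.

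\emph{Strictness.} Put $\tilde\Phi=\tilde\phi+\epsilon F$. By Lemma~\ref{sub}, the left-hand side of \eqref{weightineq} is at most
\[
-\delta|p|^2-c\epsilon|dQ|^2+C\epsilon\big(|p|^2+|p||dQ|+\epsilon|dQ|^2\big).
\]
For small $\epsilon$ this is at most $-\frac12c\epsilon|dQ|^2$.

If $P$ is not constant we use the same barrier. We have $|d\theta_j|\leqslant C|dQ|$, because $\delta'$ is fixed. So the derivatives of $P$ contribute at most $C(D|dQ|+D^2)$, and the term $D|dQ|$ can be absorbed.
\end{proof}

\begin{proposition}\label{heat}
Assume \eqref{reference}, with $D^2t_1\leqslant1$. If $\Box h=0$ on $M\times[t_0,t_1]$, then for $t\in(t_0,t_1]$
\[
\sup|dh|(t)\leqslant C\sup|dh|(t_0),\qquad
\sup|dh|(t)\leqslant\frac{C\sup|h|(t_0)}{\sqrt{t-t_0}} .
\]
\end{proposition}

\begin{proof}
The Bochner formula reads $\Box|dh|^2=-2|\nabla^2h|^2-E(\nabla h,\nabla h)$. Where $dh\neq0$, put $\xi=\nabla h/|dh|$. The Hessian is symmetric, so $|\nabla^2h|^2\geqslant2|\nabla^2h(\xi,\cdot)|^2-\nabla^2h(\xi,\xi)^2$. It follows that
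\begin{equation}\label{loggrad}
\Box\log|dh|\leqslant-\tfrac12E(\xi,\xi)+\big(d\log|dh|(\xi)\big)^2 .
\end{equation}

At a spatial maximum of $\log|dh|+\Phi$, replace $\Phi$ by $\tilde\Phi$. There $d\log|dh|=-d\tilde\Phi$, so \eqref{weightineq} and \eqref{loggrad} give $\Box(\log|dh|+\tilde\Phi)\leqslant CD^2$. The first estimate follows from the maximum principle and the bound on $\Phi$.

For the second estimate assume $|h|\leqslant1$, and consider
\[
U=\log|dh|+\Phi+\tfrac12\log(t-t_0)+\eta h^2 .
\]
At a maximum of $U$ we have $d\log|dh|=-d\tilde\Phi-2\eta h\,dh$. Thus
\[
0\leqslant CD^2+\frac1{2(t-t_0)}+\big(4\eta^2(1+\epsilon^{-1})-2\eta\big)|dh|^2 .
\]
Choose $\eta$ so that $4\eta(1+\epsilon^{-1})=1$. Then $(t-t_0)|dh|^2\leqslant C$ at the maximum, and so $U\leqslant C$ everywhere.
\end{proof}

The pinching is needed only because of the last term in \eqref{loggrad}. This produces the term $s^2$ in $f$, which makes the solution in Lemma~\ref{ode} blow up eventually.

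\subsection{From the heat equation to the torsion}

The next result uses no pinching.

\begin{proposition}\label{transfer}
Consider a flow on $[0,t_1]$ with $Q\leqslant KI$. Suppose that every solution of $\Box h=0$ on a subinterval $[t_0,t_1]$ satisfies $\sqrt{t-t_0}\,|dh|\leqslant C_*\sup|h|$. Then $t|dQ|^2\leqslant C(K,C_*)$.
\end{proposition}

\begin{proof}
Let $m$ be the maximum of $t|dQ|^2$, attained at a point $x$. Rescale and translate time. We obtain a flow on $[-m,0]$ with
\[
|dQ|\leqslant1,\qquad |dQ|^2(x,0)=\tfrac12 .
\]
Suppose that $m\geqslant N^{N+1}$ for an integer $N\geqslant2$. We will bound $N$.

For a function $w$ on spacetime, let $\langle w\rangle_b$ be the value at $(x,0)$ of the solution of the heat equation which equals $w$ at time $-b$. This is the average of $w(\cdot,-b)$ against a probability measure. It is non-decreasing in $b$ when $\Box w\leqslant0$.

Let $F=\tr Q^n$ be as in Lemma~\ref{sub}. As $F$ is bounded, there is $b\in\{1,N,\dots,N^N\}$ with
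\[
\langle F\rangle_{Nb}-\langle F\rangle_b\leqslant C/N .
\]
Let $\hat F$ and $\hat Q$ solve the heat equation and agree with $F$ and $Q$ at time $-Nb$. By \eqref{Qeq}, $|\Box Q|\leqslant C|dQ|^2\leqslant-C\,\Box F$. So $|Q-\hat Q|\leqslant C(\hat F-F)$, and therefore
\[
\langle|Q-\hat Q|\rangle_b\leqslant C/N .
\]
By hypothesis, on $[-b,0]$ we have
\[
\Box|\hat Q-\hat Q(x,0)|^2=-2|d\hat Q|^2\geqslant-C/(Nb).
\]
Hence $\langle|\hat Q-\hat Q(x,0)|^2\rangle_b\leqslant C/N$. Together these bounds show that some value $P$ of $Q$ satisfies $\langle|Q-P|\rangle_b\leqslant CN^{-1/2}$.

Put $F_P=\tr((P^{-1}Q)^n)-3$. Since $\det(P^{-1}Q)=1$, we have $0\leqslant F_P\leqslant C|Q-P|$. By item 2 of \S\ref{known} and $|dQ|\leqslant1$, we have $\Box|dQ|^2\leqslant C|dQ|^2$. Lemma~\ref{sub} now shows that $(t+1)|dQ|^2+CF_P$ is a subsolution on $[-1,0]$ when $C$ is large. Thus
\[
\tfrac12=|dQ|^2(x,0)\leqslant C\langle F_P\rangle_1\leqslant C\langle F_P\rangle_b\leqslant CN^{-1/2}.
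\]
This bounds $N$, and hence $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
The bound $Q\leqslant\Lambda I$ is preserved, by Lemma~\ref{sub}. So \eqref{reference} holds with $P=I$ and $D=0$ on every compact time interval. Propositions~\ref{heat} and~\ref{transfer} give $|dQ|^2\leqslant C/t$. Since $\cT\leqslant3|dQ|^2$, item 1 of \S\ref{known} shows that the flow exists for all time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifespan}]
Rescale so that $r=1$, and fix $\Lambda<\Lambda_1<\Lambda_2<\Lambda'<5^{2/3}$.

We first construct a reference map at $t=0$. Cover the image of $Q$ by a bounded number of small sets $U_j\subset\cP$, each meeting the image, and choose $P_j\in U_j$. Put $\chi_j=(1-d(\cdot,Q^{-1}U_j))_+$, so that $\sum\chi_j\geqslant1$. If the $U_j$ are small enough, then $\chi_j(y)>0$ implies $Q(y)\leqslant\Lambda_1P_j$.

Let $P_0(y)$ be the centre of mass in $\cP$ of the $P_j$ with weights $\chi_j(y)$. The set $\{P:Q(y)\leqslant\Lambda_1P\}$ is geodesically convex, because $P^{-1}(\zeta,\zeta)$ is convex along geodesics for each covector $\zeta$. So it contains $P_0(y)$. The map $P_0$ has bounded Lipschitz constant. After smoothing it, we have $Q\leqslant\Lambda_2P_0$ and $|dP_0|\leqslant C$.

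Let $H$ solve $\Box H=0$ with $H(0)=P_0$. It stays in a compact set of positive definite matrices. Put $P=H/(\det H)^{1/3}$, so that $|dP|^2+|\Box P|\leqslant C|dH|^2$. We claim that \eqref{reference} holds for $t\leqslant c$, with $D$ and $c$ depending only on $K$ and $\Lambda$.

Suppose it holds on $[0,t_1]$, where $D^2t_1\leqslant1$. Proposition~\ref{heat} gives $|dP|^2+|\Box P|\leqslant C_1$, with $C_1$ independent of $D$. We take $D^2=2C_1$. Next choose $n$ as in Lemma~\ref{sub}, so large that $3\Lambda_2^n<(\Lambda')^n$. Then
\[
\Box\tr\big((P^{-1}Q)^n\big)\leqslant-c|dQ|^2+C(D|dQ|+D^2)\leqslant CD^2 .
\]
Hence $Q<\Lambda'P$ provided $t_1\leqslant c$, with $c$ small. So the last two inequalities in \eqref{reference} are strict, and the claim follows by continuity.

Propositions~\ref{heat} and~\ref{transfer} now give $|dQ|^2\leqslant C/t$ for $t\leqslant c$, for as long as the flow exists. By item 1 of \S\ref{known}, it exists on all of $[0,c]$.
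\end{proof}

\begin{proof}[Proof of Corollary~\ref{jump}]
By Lemma~\ref{sub}, a single $K$ works for all times. Apply Theorem~\ref{lifespan} at time $t$ with $cr^2=T-t$. Its conclusion is false, so its hypothesis must fail.
\end{proof}

\subsection{Convergence at infinity}

\begin{theorem}\label{convergence}
Under the hypothesis of Theorem~\ref{global}, $\uo(t)$ converges exponentially in $C^\infty$, as $t\to\infty$, to a hyperk\"ahler triple in the class $[\uo(0)]$.
\end{theorem}

The main step is a uniform bound on the geometry. After one rescaling we may assume that $|dQ|\leqslant1$ for all $t\geqslant0$. By item 3 of \S\ref{known}, $\int|\Rm|^2\mu$ is uniformly bounded. An \emph{enlargement} is a parabolic rescaling $\gamma\,\uo(t/\gamma)$ with $\gamma\geqslant1$. Enlargements satisfy the same two bounds. From now on constants may depend on the given flow, but not on the enlargement.

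Since $b_+(M)=3$, the classes $[\omega_i]$ span a maximal positive subspace of $H^2(M,\R)$. So, modulo torsion, only finitely many integral classes have bounded square and bounded periods. This gives a gap for periods:
\begin{quote}
(P) For each $k$ there is $\delta_k>0$ such that, if $\Sigma\in H_2(M,\Z)$ and $|\Sigma^2|\leqslant k$, then the vector $\int_\Sigma\uo\in\R^3$ is zero or has length at least $\delta_k$.
\end{quote}
This holds in every enlargement, with the same $\delta_k$.

Define $\rho(y,t)$ to be the supremum of those $r\leqslant\sqrt t$ such that the injectivity radius of $g(t)$ is at least $r$ on $B_t(y,r)$, and $|\Rm|+|\hat\nabla dQ|\leqslant r^{-2}$ on $B_t(y,r)\times[t-r^2,t]$. If $r\leqslant\min(\rho(y,t),1)$, then item 5 of \S\ref{known} applies on this parabolic ball. Differentiating \eqref{Qeq} gives a linear parabolic system for $dQ$ with controlled coefficients. Interior estimates then give
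\begin{equation}\label{static}
|\nabla^j\partial_t\uo|\leqslant C_j\,r^{-1-j}\sup|dQ|
\end{equation}
on the parabolic ball of half the radius.

\subsubsection*{The local models}

\begin{lemma}\label{models}
A complete hyperk\"ahler 4-manifold with $\int|\Rm|^2<\infty$ and exact K\"ahler forms is, up to scale, one of the following: $\R^4$, $\R^3\times S^1$, Taub--NUT, the Atiyah--Hitchin manifold, or its double cover.
\end{lemma}

\begin{proof}
A flat example is a quotient of $\R^4$ by translations, since no non-trivial element of $\mathrm{SU}(2)$ has eigenvalue $1$. A lattice of rank at least two would give a flat torus with a non-zero period.

By Sun and Zhang \cite[Theorem 1.2]{SZ}, a non-flat example is ALE, ALF, ALG, ALG$^*$, ALH or ALH$^*$. A non-flat ALE space contains a holomorphic sphere \cite{Kr}. The model ends of the last four types contain holomorphic tori of fixed area going off to infinity, and these give non-zero periods. So only ALF spaces remain.

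By Chen and Chen \cite[Corollary 1.4]{CC}, an ALF space is determined by its type $A_k$ or $D_k$, its periods and its asymptotic fibre length, and no class of square $-2$ has all periods zero. This leaves the types $A_0$, $D_0$ and $D_1$, with one metric of each type up to scale.
\end{proof}

We call the last four spaces in the lemma, equipped with a parallel triple with $Q\leqslant\Lambda I$, the \emph{models}. Each is asymptotic to a circle bundle over $\R^3$ or $\R^3/{\pm1}$, with fibres of some length $\ell$. Its curvature is at most $C\ell^{-2}$, and its injectivity radius is everywhere comparable to $\ell$.

Let $C_0$ be a large absolute constant and $\epsilon$ a small constant, both fixed below. Call $(y,t)$ \emph{standard} if there is a model with $\ell\leqslant C_0\rho(y,t)$ such that, after rescaling to make $\ell=1$, the triple on $B_t(y,1/\epsilon)$ is $\epsilon$-close in $C^{20}$ to the triple on a ball in the model. Call a time slice of an enlargement \emph{tame} if all its points with $\rho<1$ are standard.

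\begin{lemma}\label{tame}
If $\epsilon$ is small enough, then in a tame slice:
\begin{enumerate}
\item if $\rho(y)\geqslant1$, then $\rho\geqslant c(R)>0$ on $B(y,R)$, for each $R$;
\item $\rho\geqslant c>0$ everywhere, where $c$ depends on an upper bound for the volume of the slice.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose, in this order, a small $\epsilon_1$ depending only on $\Lambda$, a large $L$, and a small $\epsilon$.

\emph{Step 1. The circle fibration.} Call a point cylindrical if, for some $\ell$, the ball of radius $\ell/\epsilon_1$ about it is $\epsilon_1$-close after rescaling to a ball in $\R^3\times S^1$. Through such a point there is a shortest geodesic loop, unique up to orientation and depending smoothly on the point. Integrating the $\omega_i$ along these loops gives three closed 1-forms, defined up to a common sign. They are pointwise independent, as they are in the flat model. They have primitives on a tube $B^3\times S^1$, because the tube has no second homology. The level sets of these primitives form a circle fibration close to that of the model.

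Let $X$ be the vector field, defined up to sign, which rotates the fibres at constant speed with period one. Averaging $\uo$ over its flow gives a nearby closed invariant triple $\bar\omega_i$. Locally $\iota_X\bar\omega_i=dx_i$. The $x_i$ are coordinates on the base, unique up to $x\mapsto\pm x+b$, so the base is flat. With $\alpha$ a connection form, we can write
\[
\bar\omega_i=\alpha\wedge dx_i+W_{ij}*dx_j .
\]
The symmetric part of $W$ is definite. We write it as $\pm VS$, with $V>0$ and $S\in\cP$. Closedness of $\bar\omega_i$ says that $d\alpha=-\partial_jW_{ij}*dx_i$, and applying $d$ gives $\partial_i\partial_j(VS_{ij})=0$. Comparison with the flat model shows that
\[
V=(1+O(\epsilon_1))\,\ell^{-2},\qquad S=Q+O(\epsilon_1),
\]
and that $|dx|$ is comparable to $V^{-1/2}$. The push-forward of $\mu$ is comparable to the measure $m=V\,d^3x$.

\emph{Step 2. The base.} Consider the union of the balls $B(y,\ell/(10\epsilon))$ over all points $y$ with $\rho(y)<1$. Its non-cylindrical points lie in disjoint \emph{caps}, each close to the core of radius about $L\ell$ in a non-flat model. Every cap carries a definite amount of $\int|\Rm|^2$, so the number of caps is bounded.

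Around a cap, the base is an annulus in $\R^3$ or $\R^3/{\pm1}$. Fill it in with a ball or the quotient of a ball, and extend $VS$ by interpolating with a constant matrix. We obtain an open flat orbifold $\mathcal B$. The projection $\pi$ to $\mathcal B$ extends over the caps with $|d\pi|\leqslant CV^{-1/2}$. On $\mathcal B$,
\begin{equation}\label{adjoint}
\int\big|\partial_i\partial_j(VS_{ij})\big|\,d^3x\leqslant C_1,
\end{equation}
because this integral is scale invariant and each cap contributes a bounded amount. Here $C_1$ depends on $L$ but not on $\epsilon$.

There is a constant $V_0$ such that $V\geqslant V_0$ implies $\rho<1$. Standardness then gives the following.
\begin{quote}
$(*)$ If $V(p)\geqslant V_0$, then the ball of radius $\kappa/V(p)$ about $p$ is relatively compact in $\mathcal B$, and $V$ varies by at most a factor $2$ on it. Here $\kappa\to\infty$ as $\epsilon\to0$.
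\end{quote}

Fix $R_0=\frac1{100}\min(\kappa/V_0,\delta_0)$ and let $V(p)>2V_0$. By $(*)$, we have $V>V_0$ within distance $100R_0$ of $p$. So the exponential map at $p$ is defined on the Euclidean ball of this radius.

It is at most two-to-one on the ball of radius $10R_0$. Indeed, an identification by a translation, or by two different point reflections, would give a loop in $\mathcal B$ whose holonomy is a non-zero translation of length less than $\delta_0$. We can take the loop to avoid the filled balls. The torus above it has square zero, and its period vector is this translation. That contradicts (P). From now on we work in this Euclidean chart.

\emph{Step 3. Two estimates for $m$.} By \eqref{adjoint}, for a compactly supported test function $\psi$,
\begin{equation}\label{test}
\Big|\int S_{ij}\,\partial_i\partial_j\psi\,dm\Big|\leqslant2C_1\sup|\psi| .
\end{equation}
Let $B_r$ be a ball whose triple lies in the chart, and take its centre as origin. We claim that, for some $\beta>0$,
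\begin{equation}\label{doubling}
m(B_{2r})\leqslant C\,m(B_r),\qquad
\int_{B_r}|x|^{-1-\beta}\,dm\leqslant Cr^{-1-\beta}m(B_r).
\end{equation}
If $r\leqslant1/V(0)$, this follows from $(*)$. Otherwise $(*)$ gives $V\geqslant1/(2r)$ on $B_r$, so that $r^2\leqslant m(B_r)$.

For the first inequality take $\psi=(9-|x|^2/r^2)_+^k$ with $k$ large. Then $S_{ij}\partial_i\partial_j\psi$ is non-negative outside $B_r$, at least $cr^{-2}$ on $B_{2r}\setminus B_r$, and at least $-Cr^{-2}$ on $B_r$. So \eqref{test} gives $m(B_{2r})\leqslant C(m(B_r)+r^2)$.

For the second, take $\psi=|x|^{1-\beta}$, cut off between the radii $r$ and $2r$. For small $\beta$, on $B_r$ we have
\[
S_{ij}\partial_i\partial_j\psi=(1-\beta)|x|^{-1-\beta}\Big(\tr S-(1+\beta)\frac{S(x,x)}{|x|^2}\Big)\geqslant c|x|^{-1-\beta}.
\]
Now \eqref{test} and the first inequality give the second.

\emph{Step 4. If $m(B(p,R_0))\leqslant v$, then $V(p)\leqslant C(v)$.} Average $Q$ along the fibres and extend it over the filled balls. Since $|dQ|\leqslant1$, we obtain a function $\bar Q=S+O(\epsilon_1)$ with $|\partial\bar Q|\leqslant CV^{1/2}$. For $r\leqslant R_0/10$, the Riesz potential estimate, Cauchy--Schwarz and \eqref{doubling} give
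\[
\mathop{\mathrm{osc}}_{B(p,r)}\bar Q
\leqslant C\sup_{p'\in B(p,r)}\int_{B(p',2r)}\frac{V^{1/2}\,d^3x}{|x-p'|^2}
\leqslant C\Big(\frac{m(B(p,r))}r\Big)^{1/2}
\leqslant C(v)\,r^{\beta/2}.
\]
So $S$ is within $O(\epsilon_1)$ of a constant matrix on a ball about $p$ whose radius is bounded below in terms of $v$. After a linear change of coordinates, this matrix is $I$ and the ball contains $B_{r_1}$, where $r_1=r_1(v)$.

Let $\bar V(r)$ be the mean of $V$ on $B_r$. For $2r\leqslant r_1$, take in \eqref{test} the radial function $\psi$, supported in $B_{2r}$, whose Laplacian is the difference of the normalised indicator functions of $B_{2r}$ and $B_r$. It satisfies $|\psi|\leqslant C/r$ and $|\partial^2\psi|\leqslant C/r^3$. Hence
\[
\bar V(r)\leqslant(1+C\epsilon_1)\,\bar V(2r)+CC_1/r,
\]
where $C$ depends only on $\Lambda$. We choose $\epsilon_1$ so that $1+C\epsilon_1\leqslant2^{1/4}$. Iterating gives
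\[
\bar V(r)\leqslant C(r_1/r)^{1/4}\,\bar V(r_1)+C_2/r ,
\]
with $C_2$ independent of $\epsilon$ and $v$.

Take $r=4C_2/V(p)$. If $r\geqslant r_1$, then $V(p)$ is already bounded. Otherwise $(*)$ gives $\bar V(r)\geqslant V(p)/2$, provided $\epsilon$ was chosen small enough. Then $V(p)\leqslant C(v)V(p)^{1/4}$, as required.

\emph{Step 5. Conclusion.} If $\rho(y')$ is small, then $V$ is large at $p=\pi(y')$, since $\ell\leqslant C_0\rho$. As $m(B(p,R_0))\leqslant C\Vol(M)$, Step 4 proves the second assertion.

For the first, suppose that $y'\in B(y,R)$ and $\rho(y)\geqslant1$. A minimising geodesic from $y'$ to $y$ must leave $\pi^{-1}B(p,R_0)$. Its projection has speed at most $CV^{-1/2}$, so $V(p')\leqslant C(R)$ at some point $p'\in B(p,R_0)$. By $(*)$, a ball of definite radius about $p'$ has bounded measure. By doubling, $m(B(p,R_0))\leqslant C(R)$, and Step 4 applies again.
\end{proof}

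\begin{lemma}\label{canonical}
There is $\rho_0>0$ such that every point with $t\geqslant2$ and $\rho\leqslant\rho_0$ is standard.
\end{lemma}

\begin{proof}
Suppose that there are non-standard points $(y_k,t_k)$ with $t_k\geqslant2$ and $\rho_k=\rho(y_k,t_k)\to0$. If some non-standard point with time in $[t_k-\rho_k,t_k]$ has $\rho\leqslant\rho_k/2$, move to it and repeat. The process stops, at a time greater than $1$.

Enlarge so that $\rho(y_k,t_k)=2$, and translate $t_k$ to $0$. Now $\sup|dQ|\to0$, and all slices in any bounded interval of times $t\leqslant0$ are tame for large $k$. By the first part of Lemma~\ref{tame} and the derivative estimates, a subsequence of the slices at time $0$ converges smoothly, with base points $y_k$, to a complete hyperk\"ahler manifold $N$ with $\int|\Rm|^2<\infty$.

An integral 2-cycle in $N$ gives classes in $M$ of fixed square, whose periods before the enlargement tend to zero. By (P), these periods vanish. So the triple on $N$ is exact, and Lemma~\ref{models} shows that $N$ is $\R^4$ or a model. In particular it has bounded geometry.

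Suppose that the slices at some time $t\leqslant0$ converge to $N$. They are tame, and a standard point has injectivity radius at most $CC_0\rho$. So $\rho\geqslant c$ on compact sets for large $k$, with $c$ depending only on $N$. By \eqref{static}, the slices at all times in $[t-c^2/4,t]$ also converge to $N$. Repeating this, we find that the flows converge to the static flow on $N\times(-\infty,0]$.

Since $\rho(y_k,0)=2$, it follows that $N\neq\R^4$ and that its fibre length is at most an absolute constant. We take $C_0$ to be this constant. Then $(y_k,0)$ is standard for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convergence}]
By Lemma~\ref{canonical}, there is a single enlargement in which all sufficiently late slices are tame. Their volumes are bounded, so Lemma~\ref{tame} gives a uniform lower bound for $\rho$. Hence, for large $t$, the injectivity radius is bounded below, and $\Rm$, $dQ$ and all their derivatives are bounded. The diameter and the Poincar\'e constant are therefore bounded too.

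Apply a constant matrix in $\mathrm{SL}(3,\R)$ to make $\int\omega_i\wedge\omega_j$ a multiple of the identity. The mean of $Q$ is then $b(t)I$, for a bounded positive function $b$. Since $\det Q=1$, we have $|b^3-1|\leqslant C|Q-bI|$, and so $|Q-I|\leqslant C|Q-bI|$ pointwise. It follows that $Q\to I$ uniformly, by Theorem~\ref{global}, and that
\[
\int|Q-I|^2\mu\leqslant C\int|dQ|^2\mu .
\]
The function $F=\tr Q^n-3$ is comparable to $|Q-I|^2$. By Lemma~\ref{sub}, for large $t$,
\[
\frac d{dt}\int F\mu\leqslant\int\Big(-c|dQ|^2+\tfrac13\cT F\Big)\mu\leqslant-\frac c2\int|dQ|^2\mu\leqslant-c'\int F\mu .
\]
So $Q-I$ decays exponentially in $L^2$. By interpolation, so do all its derivatives, uniformly on $M$, and hence so do all derivatives of $\partial_t\uo=d\underline\tau$. Integrating in time shows that the metrics $g(t)$ are uniformly equivalent and that $\uo(t)$ converges exponentially in $C^\infty$. The limit is hypersymplectic, is cohomologous to $\uo(0)$, and has constant $Q$.
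\end{proof}

\end{document}
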